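\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\J{\mathcal{J}}
\def\SS{\mathcal{S}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the absence of splash singularities for two viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the interface between two viscous incompressible fluids with surface tension cannot touch itself in finite time while its curvature stays bounded. The result holds for the two-phase Navier--Stokes equations with arbitrary positive densities and viscosities, and it allows any number of sheets of the interface to come together. In two dimensions no bound on the velocity is assumed after the initial time. In three dimensions we assume the Serrin condition, which is not needed for Stokes flow.
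\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This paper is about collisions of interfaces in viscous two-phase flow. A viscous fluid surrounded by vacuum can form a ``splash'': its boundary meets itself in finite time without losing local regularity \cite{CCFGG2,CoSh2}. We will see that this singularity disappears once the vacuum is replaced by a second fluid, however small its density and viscosity may be.

We work on the torus $\T^n=(\R/2\pi\mathbb{Z})^n$, $n\in\{2,3\}$. At time $t$, a compact embedded hypersurface $\Gamma_t$, which need not be connected, divides $\T^n$ into two open sets $\Omega^1(t)$ and $\Omega^2(t)$ with common boundary $\Gamma_t$. The density $\rho$ and the viscosity $\mu$ take the constant values $\rho^j>0$ and $\mu^j>0$ in $\Omega^j(t)$. Away from the interface, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{ns}
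\rho(\partial_tu+u\cdot\nabla u)=\dv\mathcal{T}-g(\rho-\overline{\rho})e,\qquad \dv u=0,\qquad \mathcal{T}:=2\mu Du-pI.
\end{equation}
Here $Du$ is the symmetric part of $\nabla u$, $g\geq0$ is the gravity constant, $e$ is a fixed unit vector, and $\overline\rho$ is the mean density. Let $\nu$ be the unit normal pointing into $\Omega^2(t)$, $H=\dv_{\Gamma}\nu$ the mean curvature, and $V$ the normal speed of $\Gamma_t$. The interface conditions are
\begin{equation}\label{bc}
u^1=u^2,\qquad (\mathcal{T}^2-\mathcal{T}^1)\nu=\sigma H\nu,\qquad V=u\cdot\nu\qquad\text{ on }\Gamma_t,
\end{equation}
where superscripts indicate one-sided limits and $\sigma\geq0$ is the coefficient of surface tension.

The system \eqref{ns}--\eqref{bc} is the standard model for drops and bubbles. We recall what is known about it and about some related problems.

\subsubsection{Local regularity} For $\sigma>0$ the system is locally well-posed in H\"older and Sobolev spaces; see the books of Denisova--Solonnikov \cite{DeSo} and Pr\"uss--Simonett \cite{PrSi}. The time of existence depends on the local regularity of the data and also on the distance between different parts of the interface. Accordingly, the criterion for global existence and convergence of K\"ohne--Pr\"uss--Wilke \cite{KPW} assumes both a bound on strong norms of the solution and a uniform ball condition on $\Gamma_t$.

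\subsubsection{Formation of singularities} Splash singularities were discovered for water waves by Castro--C\'ordoba--Fefferman--Gancedo--G\'omez-Serrano \cite{CCFGG1}. Viscosity alone does not prevent them: for one-phase Navier--Stokes flow they were constructed by the same authors \cite{CCFGG2} and by Coutand--Shkoller \cite{CoSh2}. See Giga--Gu \cite{GiGu} for a recent construction with surface tension.

For two inviscid fluids in the plane, splashes were ruled out by Fefferman--Ionescu--Lie \cite{FIL} and by Coutand--Shkoller \cite{CoSh1}. These theorems require bounds on four derivatives of the interface and on several derivatives of the velocity of one fluid. Conditional results of the same kind were obtained by Bulut \cite{Bu} for one inviscid and one viscous fluid, and by Hao \cite{Ha} for an Euler--MHD interface. Gancedo--Strain \cite{GaSt} treated SQG fronts and the Muskat problem. There are also no-contact theorems for a viscous fluid squeezed by a rigid body \cite{Hi} or by an elastic beam \cite{GrHi,Liu}. These rest on the resistance of a film held between no-slip walls. A film between two drops is different, because the interfaces can stretch and carry the film away with them.

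To our knowledge, it has remained open whether two viscous fluids can splash. This is the question that we address.

\subsubsection{Global regularity} For large data and $\sigma>0$, Abels \cite{Ab} constructed global varifold solutions, and Fischer--Hensel \cite{FiHe} proved weak-strong uniqueness for as long as a strong solution exists. For $\sigma=0$ and $n=2$, global regularity is known when the viscosities are equal (Danchin--Mucha \cite{DaMu}) or close to each other (Gancedo--Garc\'ia-Ju\'arez \cite{GaGa}). In these two cases the velocity is shown to be Lipschitz, so there is no splash.

\subsection{The main theorem} We say that a solution is smooth on $[0,T]$ if the embedded hypersurfaces $\Gamma_t$ depend smoothly on $t\in[0,T]$, and if $u$ and $p$ are smooth in $(x,t)$ up to the interface from each side. Let $\mathrm{II}$ be the second fundamental form of $\Gamma_t$, $|\Gamma_t|$ its area, and $d_{\Gamma_t}$ its intrinsic distance, which is infinite between different components. Writing $|x-y|$ for the distance in $\T^n$, we measure the separation of the interface from itself by the chord-arc constant
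\begin{equation}\label{chord}
F(t):=\inf_{x,y\in\Gamma_t,\ x\neq y}\frac{|x-y|}{\min\{d_{\Gamma_t}(x,y),1\}}.
\end{equation}
We also set
\begin{equation*}
\|v\|_{LL}:=\sup_{x\neq y}\frac{|v(x)-v(y)|}{|x-y|\log(100/|x-y|)}.
\end{equation*}

\begin{theorem}\label{MainThm}
Let $n\in\{2,3\}$, $\rho^1,\rho^2,\mu^1,\mu^2>0$, and $\sigma,g\geq0$. Let $(u,p,\Gamma)$ be a smooth solution of \eqref{ns}--\eqref{bc} on $[0,T]$. Suppose that the following bounds hold for some $A\geq1$.
\begin{itemize}
\item The curvature and the area of the interface are bounded:
\begin{equation}\label{geo}
\|\mathrm{II}\|_{L^\infty(\Gamma_t)}\leq A,\qquad |\Gamma_t|\leq A\qquad\text{ for all }t\in[0,T].
\end{equation}
\item The initial data satisfy
\begin{equation}\label{data}
\|u(0)\|_{H^1(\T^n)}\leq A,\qquad F(0)\geq 1/A.
\end{equation}
\item If $n=3$, the velocity satisfies the Serrin condition: for some $b\in(3,\infty]$,
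\begin{equation}\label{serrin}
\|u\|_{L^q([0,T];L^b(\T^3))}\leq A,\qquad 2/q+3/b=1.
\end{equation}
\end{itemize}
Then
\begin{equation}\label{concl}
\int_0^T\|u(t)\|_{LL}\,dt\leq C\qquad\text{ and }\qquad \inf_{t\in[0,T]}F(t)\geq 1/C.
\end{equation}
The constant $C$ depends only on $A$, an upper bound for $T$, the physical constants, and (if $n=3$) the exponent $b$.
\end{theorem}

If a solution is smooth on $[0,T_\ast)$, $T_\ast<\infty$, and obeys these bounds there, then the theorem applies on every $[0,T]$, $T<T_\ast$, with the same constant. Thus the interface does not touch itself at time $T_\ast$, at a point or along a larger set, and its components do not collide.

\begin{remark}\label{remarks}
(i) If $\sigma>0$, the bound on the area follows from the energy identity \eqref{energy} and a bound on $|\Gamma_0|$. So, for planar flows with surface tension, bounded curvature is the only hypothesis at positive times. The conclusion and \eqref{geo} together give a uniform ball condition.

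(ii) The assumption \eqref{serrin} reflects the regularity problem for a single fluid in three dimensions, which is the special case $\rho^1=\rho^2$, $\mu^1=\mu^2$, $\sigma=0$.

(iii) For Stokes flow, where the left-hand side of the first equation in \eqref{ns} is replaced by zero, the theorem holds for $n\in\{2,3\}$ with no assumption on $u$. In this case $F(t)\geq \exp(-Ce^{Ct})$, with $C$ independent of $T$.

(iv) The theorem does not exclude pinch-off or coalescence with unbounded curvature, or contact in infinite time. We also do not claim that the higher norms of the solution stay bounded.
\end{remark}

\subsubsection{The method} Like Fefferman--Ionescu--Lie \cite{FIL}, we aim for a logarithmic bound on the closing speed. Their main idea is that, when both fluids are present, the interface conditions control the trapped fluid independently of the width $d$ of the gap. They combine this with a description of the interface near a potential contact as a union of almost parallel graphs, in order to bound the closing speed by $d\log(1/d)$. Such a speed cannot close the gap in finite time.

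In \cite{FIL} the control comes from the pressure condition and the positivity of both densities. Here it comes from the stress condition and the positivity of both viscosities. The tangential derivatives of $u$ and the shear stress are continuous across every sheet of the interface, and together they determine $\nabla u$ in every layer, no matter how thin. To exploit this we use the comparison with layered media introduced for composite materials by Li--Vogelius \cite{LiVo} and Li--Nirenberg \cite{LiNi}. This method was extended to the Stokes system by Dong--Kim \cite{DoKi} and Choi--Dong--Xu \cite{CDX}. The case of Stokes flow with H\"older continuous curvature is within reach of the gradient bounds in \cite{CDX}.

Two further difficulties arise in our setting. The capillary force is merely bounded, so a Lipschitz bound on $u$ is not available. Also, the inertia has to be estimated before any separation of the sheets is known. For the latter we test the equations with the acceleration, as in Hoff \cite{Ho} and Desjardins \cite{De}. Surface tension then produces integrals of $|\nabla_\Gamma u|^2$ and $|\nabla_\Gamma u|^3$ over the interface, which a log-Lipschitz bound does not control. The main new estimate, Lemma \ref{lemmaB}, bounds them in terms of $\|H\|_{L^\infty}$, uniformly in all the gaps.

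\subsubsection{Notation} We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ with the dependence allowed in Theorem \ref{MainThm}, and $X\approx Y$ if also $Y\lesssim X$. No implicit constant depends on the distance between sheets of the interface. We use the convention $(\nabla v)_{ik}=\partial_kv_i$, write $\nabla_\Gamma$ for the tangential gradient, and let $\|\cdot\|_m$ denote the norm in $L^m(\T^n)$. For $r\leq1$ we set
\begin{equation*}
[\psi]_m(x,r):=\Big(\frac{1}{|B_r|}\int_{B_r(x)}|\psi|^m\Big)^{1/m},\qquad M_m\psi(x):=\sup_{0<r\leq1}[\psi]_m(x,r).
\end{equation*}
The maximal operator $M_m$ is bounded on $L^{m'}$ whenever $m'>m$.

Section \ref{Prelim} contains the weak form of the equations and a description of the interface at small scales. In section \ref{MainProp} we prove estimates for the stationary Stokes system that are uniform in the gaps; see Proposition \ref{TechProp}. In section \ref{Completion} we use them to bound the acceleration and to conclude.

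\section{Proof of the main theorem, I: preliminary reductions}\label{Prelim}

\subsection{The weak form of the equations} Let $D_t:=\partial_t+u\cdot\nabla$, and let $a:=D_tu$ be the acceleration. The field $u$ is Lipschitz, its flow preserves volume and carries $\Omega^j(0)$ onto $\Omega^j(t)$, and $D_t\rho=D_t\mu=0$. Since $u$ is continuous across $\Gamma_t$ and $D_t$ is tangent to the moving interface, $a$ is continuous across $\Gamma_t$ as well. Hence $a$ is Lipschitz. In each phase,
\begin{equation}\label{comm}
D_t\nabla v=\nabla D_tv-\nabla v\nabla u,\qquad \dv a=\vartheta:=\tr\big[(\nabla u)^2\big]=\dv(u\cdot\nabla u).
\end{equation}

For vector fields $\phi_1,\ldots,\phi_k$ on $\Gamma_t$, let $\J_k[\phi_1,\ldots,\phi_k]$ be the derivative $\partial_{s_1}\cdots\partial_{s_k}$, at $s=0$, of the area of the hypersurface $\{x+\sum_is_i\phi_i(x):x\in\Gamma_t\}$. The area element is a smooth function of the tangential gradient of the deformation. Therefore
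\begin{equation}\label{Jbound}
\J_1[\phi]=\int_{\Gamma_t}H\nu\cdot\phi,\qquad |\J_k[\phi_1,\ldots,\phi_k]|\lesssim\int_{\Gamma_t}\prod_{i=1}^k|\nabla_\Gamma\phi_i|\quad(k\leq3).
\end{equation}
Pulling back to $\Gamma_0$ by the flow and using the chain rule, we find
\begin{equation}\label{Jder}
\frac{d}{dt}\J_1[\phi]=\J_2[u,\phi]+\J_1[D_t\phi],\qquad \frac{d}{dt}\J_2[u,u]=\J_3[u,u,u]+2\J_2[u,a].
\end{equation}

Integration by parts in \eqref{ns}--\eqref{bc} gives, for every Lipschitz vector field $\phi$,
\begin{equation}\label{weak}
\int\rho a\cdot\phi+\int(2\mu Du-pI):\nabla\phi+\sigma\J_1[\phi]=-g\int(\rho-\overline\rho)e\cdot\phi.
\end{equation}
We normalize $p$ to have mean zero. The choice $\phi=u$ gives
\begin{equation}\label{energy}
\frac{d}{dt}\Big(\frac12\int\rho|u|^2+\sigma|\Gamma_t|\Big)+\int2\mu|Du|^2=-g\int(\rho-\overline\rho)e\cdot u.
\end{equation}
We will often use Korn's inequality $\|\nabla v\|_2^2\leq2\|Dv\|_2^2$, valid for all $v\in H^1(\T^n)$. From \eqref{energy} and Gronwall's inequality we obtain
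\begin{equation}\label{energy2}
\sup_{t\in[0,T]}\|u(t)\|_2^2+\int_0^T\|\nabla u(t)\|_2^2\,dt\lesssim1.
\end{equation}

\subsection{The interface at small scales} Until the end of section \ref{MainProp} the time is fixed, and $\Gamma=\Gamma_t$ satisfies \eqref{geo}. We first show that nearby sheets of $\Gamma$ are almost parallel.

\begin{lemma}\label{sheets}
There are constants $\ve_1\in(0,1)$ and $N$, depending only on $A$, with the following property. For each $x\in\T^n$ there are Cartesian coordinates $y=(y',y_n)$ centered at $x$, and at most $N$ disjoint graphs
\begin{equation*}
\Sigma_j=\{(y',\gamma_j(y')):|y'|\leq\ve_1\}\subseteq\Gamma,\qquad |\nabla\gamma_j|\leq1,\qquad|\nabla^2\gamma_j|\lesssim1,
\end{equation*}
which cover $\Gamma\cap B_{\ve_1}(x)$. If $r\leq\ve_1$ and $\Sigma_j$ meets $B_r(x)$, then
\begin{equation}\label{slope}
|\nabla\gamma_j(y')|\lesssim r^{1/2}\qquad\text{ for }|y'|\leq r.
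\end{equation}
If $x\in\Gamma$, then $\{y_n=0\}$ is the tangent plane at $x$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sheets}]
By the curvature bound, each $z\in\Gamma$ lies in a patch $\Gamma(z)\subseteq\Gamma$ which is a graph over a disc of radius $c(A)$ in the tangent plane at $z$, with slope at most $1/10$ and bounded second derivatives (see \cite{La}).

Suppose that $z,\widetilde z\in\Gamma$, that $|z-\widetilde z|\leq r$ with $r$ small, and that the tangent planes at these points form an angle $\alpha\in[0,\pi/2]$. We claim that $\alpha\lesssim r^{1/2}$. Let $\zeta(s)$ be a unit speed geodesic of $\Gamma$ with $\zeta(0)=\widetilde z$ and $\dot\zeta(0)\cdot\nu(z)=\sin\alpha$. Since $|\ddot\zeta|\leq A$, the height of $\zeta(s)$ above the graph $\Gamma(z)$ is $s\sin\alpha+O(r+s^2)$. If $\sin\alpha\geq Kr^{1/2}$ with $K$ large, this height has opposite signs at $s=\pm r^{1/2}$. Then $\zeta(s)\in\Gamma(z)$ for some $|s|\leq r^{1/2}$. As $\Gamma$ is embedded, it has only one tangent plane at $\zeta(s)$, and this plane is within an angle $O(r^{1/2})$ of the tangent planes at both $z$ and $\widetilde z$. The claim follows.

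Now choose the $y_n$ axis normal to $\Gamma$ at a point nearest to $x$. If $\ve_1$ is small, the claim shows that, for each $z\in\Gamma\cap B_{\ve_1}(x)$, the patch $\Gamma(z)$ contains a graph over $\{|y'|\leq\ve_1\}$ which passes through $z$ and satisfies the stated bounds, including \eqref{slope}. The set on which two such graphs agree is closed, and it is open because $\Gamma$ is embedded. So they coincide or are disjoint. Each has area at least $c\ve_1^{n-1}$, and the area bound in \eqref{geo} limits their number.
\end{proof}

We record some consequences. For $r\leq1$,
\begin{equation}\label{area}
|\Gamma\cap B_r(x)|\lesssim r^{n-1},\qquad \big|\{x\in\T^n:\dist(x,\Gamma)<r\}\big|\lesssim r.
\end{equation}
By the area bound, we can also fix $O(1)$ graph charts $\kappa:\{\xi\in\R^{n-1}:|\xi|<\ve_1\}\to\Gamma$, with bounded $C^2$ norms, such that the images of the discs $\{|\xi|<\ve_1/8\}$ cover $\Gamma$. Sobolev norms on $\Gamma$ are defined through these charts. The trace theorem on each graph gives
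\begin{equation}\label{trace}
\begin{split}
&\|\phi\|_{L^1(\Gamma)}\lesssim\|\phi\|_{W^{1,1}(\T^n)},\qquad\|\phi\|_{H^{1/2}(\Gamma)}\lesssim\|\phi\|_{H^1(\T^n)},\\
&\|\phi\|^2_{L^2(\Gamma)}\lesssim r\|\nabla\phi\|_2^2\qquad\text{ if }\phi\in H^1_0(B_r(x)),\ r\leq\ve_1.
\end{split}
\end{equation}

Finally, the viscosity is close to a function of one variable. In the coordinates of Lemma \ref{sheets}, let $\overline\mu(y_n):=\mu(0,y_n)$. Then
\begin{equation}\label{layer}
\big|\{y\in B_r(x):\mu(y)\neq\overline\mu(y_n)\}\big|\lesssim r^{n+1/2},\qquad r\leq\ve_1.
\end{equation}
Indeed, if $y\in B_r(x)$ and $\mu(y)\neq\overline\mu(y_n)$, then the segment from $(0,y_n)$ to $y$ meets one of the graphs inside $B_r(x)$. By \eqref{slope}, this confines $y_n$ to at most $N$ intervals of length $O(r^{3/2})$.

\section{The main technical proposition}\label{MainProp}

Given a vector field $f\in L^2(\T^n)$ and a function $h\in L^2(\Gamma)$, let $\SS(f,h)$ be the unique divergence-free field $u\in H^1(\T^n)$ of mean zero such that
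\begin{equation}\label{stokes}
\int2\mu Du:D\phi=\int f\cdot\phi+\int_\Gamma h\,\nu\cdot\phi
\end{equation}
for all divergence-free $\phi\in H^1(\T^n)$ of mean zero. It exists by the Lax--Milgram lemma. By \eqref{trace},
\begin{equation}\label{basic}
\|\SS(f,h)\|_{H^1}\lesssim\|f\|_2+\|h\|_{H^{-1/2}(\Gamma)}.
\end{equation}
If $h$ is smooth and $f$ is smooth up to $\Gamma$ from each side, then $\SS(f,h)$ is smooth up to $\Gamma$ from each side. We use this classical fact only qualitatively.

\begin{proposition}\label{TechProp}
Let $h$ be smooth, let $f$ be smooth up to $\Gamma$ from each side, and let $u$ differ from $\SS(f,h)$ by a constant vector. Write $\|h\|_\infty$ for the norm in $L^\infty(\Gamma)$.

(i) We have
\begin{equation}\label{LL}
\|u\|_{LL}\lesssim\|f\|_n+\|h\|_\infty.
\end{equation}

(ii) For any $b\in(3,\infty]$, with $1/m'=1/2+1/b$,
\begin{align}
\|\nabla u\|_6&\lesssim\|f\|_2+\|h\|_\infty,\label{L6}\\
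\big\||\nabla u|^2\big\|_{m'}&\lesssim\|u\|_b\big(\|f\|_2+\|u\|_6\big)+\|h\|_\infty^2.\label{GN}
\end{align}

(iii) For any $\eta\in(0,1]$,
\begin{equation}\label{L3}
\|\nabla_\Gamma u\|_{L^3(\Gamma)}\lesssim\eta\|f\|_2+\eta^{-5}\big(\|\nabla u\|_2+\|h\|_\infty\big).
\end{equation}
\end{proposition}

The proof is based on the following quantities.

\begin{definition}\label{MainDef}
Fix $x\in\T^n$, with the coordinates and graphs of Lemma \ref{sheets}. For a vector field $v=(v',v_n)$ let
\begin{equation}\label{Udef}
U[v]:=\big(\nabla'v,\ \overline\mu\,(\partial_nv'+\nabla'v_n)\big),\qquad\nabla':=(\partial_1,\ldots,\partial_{n-1}).
\end{equation}
For $r\leq\ve_1$, let $Q(x,r)$ be the average of $U[u]$ over $B_r(x)$, and define
\begin{equation*}
\begin{split}
G(x,r)&:=[\nabla u]_2(x,r),\qquad\qquad E(x,r):=\big[U[u]-Q(x,r)\big]_2(x,r),\\
S(x,r)&:=r[f]_{3/2}(x,r)+\sum_{j:\,\Sigma_j\cap B_r(x)\neq\emptyset}\ \inf_{c\in\R}\Big(r^{1-n}\int_{\Sigma_j\cap\{|y'|\leq r\}}|h-c|^2\Big)^{1/2}.
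\end{split}
\end{equation*}
\end{definition}

The components of $U[v]$ are the tangential derivatives and the shear stress. If $\dv v=0$, we can recover $\partial_nv_n$ from the former and then $\partial_nv'$ from the latter. Thus
\begin{equation}\label{equiv}
|U[v]|\approx|\nabla v|\qquad\text{ pointwise, if }\dv v=0.
\end{equation}
The implicit constants degenerate if one of the viscosities tends to zero.

We need two lemmas. The first one propagates information from large scales to small ones.

\begin{lemma}\label{lemmaA}
There are constants $\theta\in(0,1/4)$ and $\ve_2\in(0,\ve_1/4)$ such that the following holds. Let $f\in L^2(\T^n)$ and $h\in L^2(\Gamma)$, and let $u$ differ from $\SS(f,h)$ by a constant. For $x\in\T^n$, $R\leq\ve_2$, $R_k:=\theta^kR$, and $l\geq0$,
\begin{align}
G(x,R_l)&\lesssim G(x,R)+\sum_{k<l}S(x,R_k),\label{itG}\\
E(x,R_l)&\lesssim\theta^{l/3}G(x,R)+\sum_{k<l}\theta^{(l-k)/3}\big[R_k^{1/4}G(x,R_k)+S(x,R_k)\big],\label{itE}\\
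G(x,R/2)&\lesssim R^{-1}[u]_2(x,R)+S(x,R).\label{cacc}
\end{align}
\end{lemma}

The second one concerns the flow driven by a bounded normal force. In this case the sum in \eqref{itG} may diverge as $l\to\infty$, and we have to use cancellation between the scales.

\begin{lemma}\label{lemmaB}
For any $h\in L^\infty(\Gamma)$,
\begin{equation*}
\|\nabla_\Gamma\SS(0,h)\|_{L^3(\Gamma)}\lesssim\|h\|_\infty.
\end{equation*}
\end{lemma}

The lemmas are proved in subsections \ref{subA} and \ref{subB}. We begin by deducing the proposition from them.

\begin{proof}[Proof of Proposition \ref{TechProp}]
(i) By H\"older's inequality, $S(x,r)\lesssim\|f\|_n+\|h\|_\infty$. So \eqref{itG} with $R=\ve_2$ and \eqref{basic} give
\begin{equation*}
G(x,r)\lesssim\big(\|f\|_n+\|h\|_\infty\big)\log(100/r),\qquad r\leq\ve_2.
\end{equation*}
We apply Poincar\'e's inequality on the balls $B_{2^{-k}r}(x)$ and sum over $k\geq0$. This shows that $u(x)$ differs from the average of $u$ over $B_r(x)$ by at most $Cr\log(100/r)(\|f\|_n+\|h\|_\infty)$. Comparing the averages at two points a distance $r$ apart gives \eqref{LL} at small distances, and the triangle inequality gives it in general.

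(ii) Let $L(x):=\log(2+1/\dist(x,\Gamma))$. By \eqref{area}, $\|L\|_6\lesssim1$. The contribution of $h$ to $S(x,r)$ is at most $C\|h\|_\infty$, and it vanishes if $r<\dist(x,\Gamma)$. Letting $l\to\infty$ in \eqref{itG}, we get, for $x\notin\Gamma$ and $R\leq\ve_2$,
\begin{equation}\label{point}
|\nabla u(x)|\lesssim G(x,R)+\sum_{k\geq0}R_k[f]_{3/2}(x,R_k)+\|h\|_\infty L(x).
\end{equation}
We estimate the sum as in Hedberg \cite{He}. Its $k$-th term is bounded by a constant times $\min\{R_kM_{3/2}f(x),R_k^{-1/2}\|f\|_2\}$, so the sum is at most $C(M_{3/2}f(x))^{1/3}\|f\|_2^{2/3}$. Taking $R=\ve_2$ and using \eqref{basic}, we obtain \eqref{L6}.

Next, we use \eqref{point} with $R/2$ in place of $R$, together with \eqref{cacc}:
\begin{equation*}
|\nabla u(x)|\lesssim R^{-1}M_2u(x)+R\,M_{3/2}f(x)+\|h\|_\infty L(x),\qquad R\leq\ve_2.
\end{equation*}
The choice $R=\min\{\ve_2,(M_2u(x)/M_{3/2}f(x))^{1/2}\}$ gives
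\begin{equation*}
|\nabla u|^2\lesssim M_2u\cdot\big(M_{3/2}f+M_2u\big)+\|h\|_\infty^2L^2.
\end{equation*}
Now \eqref{GN} follows from H\"older's inequality, since $\|M_2u\|_b\lesssim\|u\|_b$, $\|M_{3/2}f\|_2\lesssim\|f\|_2$, and $\|M_2u\|_2\lesssim\|u\|_6$.

(iii) By Lemma \ref{lemmaB} and \eqref{basic}, we may subtract $\SS(0,h)$ from $u$ and assume that $h=0$. For $\psi\in L^2(\T^n)$, Fubini's theorem and \eqref{area} give $\|[\psi]_2(\cdot,r)\|_{L^2(\Gamma)}\lesssim r^{-1/2}\|\psi\|_2$. Also $[\psi]_2(x,r)\lesssim r^{-n/2}\|\psi\|_2$. Since $n\leq3$, interpolation gives
\begin{equation*}
\|[\psi]_2(\cdot,r)\|_{L^3(\Gamma)}\lesssim r^{-5/6}\|\psi\|_2.
\end{equation*}
As $u$ is $C^1$ up to $\Gamma$ from each side, $|\nabla_\Gamma u(x)|\lesssim\liminf_{r\to0}G(x,r)$ for $x\in\Gamma$. Hence, by \eqref{itG},
\begin{equation*}
\|\nabla_\Gamma u\|_{L^3(\Gamma)}\lesssim R^{-5/6}\|\nabla u\|_2+\sum_{k\geq0}R_k^{1/6}\|f\|_2.
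\end{equation*}
This is \eqref{L3} when $R=\ve_2\eta^6$.
\end{proof}

\subsection{Proof of Lemma \ref{lemmaA}}\label{subA} Let $B$ be a ball and let $\widetilde\mu$ be a measurable function with values between $\mu^1$ and $\mu^2$. We call $v\in H^1(B)$ a $\widetilde\mu$-solution if $\dv v=0$ and $\int\widetilde\mu Dv:D\phi=0$ for all divergence-free $\phi\in H^1_0(B)$. For any divergence-free $w\in H^1(B)$ there is a unique $\widetilde\mu$-solution $v\in w+H^1_0(B)$, and $\|\nabla v\|_{L^2(B)}\lesssim\|\nabla w\|_{L^2(B)}$.

We use the Caccioppoli and reverse H\"older inequalities of Giaquinta--Modica \cite{GiMo}. They give an exponent $m_0>2$, depending only on $n,\mu^1,\mu^2$, such that every $\widetilde\mu$-solution in $B_r(x)$ satisfies
\begin{equation}\label{meyers}
[\nabla v]_{m_0}(x,r/2)\lesssim r^{-1}[v-c]_2(x,r)\qquad\text{ for all }c\in\R^n.
\end{equation}
To put the system in the strongly elliptic form required there, replace $2\widetilde\mu Dv$ by $\widetilde\mu\nabla v+(\widetilde\mu-\min\{\mu^1,\mu^2\})(\nabla v)^T$. This does not change the equation, since $\dv v=0$.

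\medskip

{\bf Step 1: layered viscosities.} Let $\overline\mu$ depend only on $y_n$. We claim that every $\overline\mu$-solution $v$ in $B_1$ satisfies
\begin{equation}\label{laminate}
\|U[v]\|_{C^{1/2}(B_{1/2})}\lesssim\|\nabla v\|_{L^2(B_1)}.
\end{equation}
Estimates of this type appear in \cite{DoKi,CDX}; we include the short proof. Normalize $v$ to have mean zero and $\|\nabla v\|_{L^2(B_1)}=1$. There is a pressure $\pi$ with $\dv(2\overline\mu Dv)=\nabla\pi$ and $\|\pi\|_{L^2(B_1)}\lesssim1$. Let $\delta$ be a difference quotient in a direction $y_i$, $i<n$, and let $\chi$ be a cutoff function. The pair $(\delta v,\delta\pi)$ solves the same system, which we test with $\chi^2\delta v$. The pressure term is $\int\delta\pi\,(2\chi\nabla\chi\cdot\delta v)$. After moving the difference quotient off $\pi$, it is bounded by $C(1+\|\nabla(\chi\delta v)\|_2)$. Korn's inequality then gives $\|\nabla(\chi\delta v)\|_2\lesssim1$. Thus $\nabla\partial_iv$ is locally bounded in $L^2$. Now both $\partial_i\pi$ and its gradient $\dv(2\overline\mu D\partial_iv)$ are locally bounded in $H^{-1}$, so $\partial_i\pi$ is locally bounded in $L^2$.

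By induction, all tangential derivatives of $\nabla v$ and $\pi$ are bounded in $L^2(B_{3/4})$. For $i<n$, the $i$-th equation reads
\begin{equation*}
\partial_n\big[\overline\mu(\partial_nv_i+\partial_iv_n)\big]=\partial_i\pi-2\overline\mu\sum_{k<n}\partial_k(Dv)_{ik}.
\end{equation*}
So all tangential derivatives of $U[v]$ and of $\partial_nU[v]$ are bounded in $L^2(B_{3/4})$. The embedding $H^1(\R;H^2(\R^{n-1}))\subseteq C^{1/2}(\R^n)$ proves \eqref{laminate}.

We also need the solutions with constant $U$. Let $Q=(P,Z)$, where $P$ is an $n\times(n-1)$ matrix and $Z\in\R^{n-1}$. Define $\ell_Q=(\ell_1,\ldots,\ell_n)$ by
\begin{equation}\label{ell}
\begin{split}
\ell_i(y)&:=\sum_{k<n}P_{ik}y_k+\int_0^{y_n}\Big(\frac{Z_i}{\overline\mu(s)}-P_{ni}\Big)ds\qquad(i<n),\\
\ell_n(y)&:=\sum_{k<n}P_{nk}y_k-y_n\sum_{k<n}P_{kk}.
\end{split}
\end{equation}
Then $\dv\ell_Q=0$, $U[\ell_Q]=Q$, and $|\nabla\ell_Q|\lesssim|Q|$. With the pressure $2\overline\mu\partial_n\ell_n$, the stress depends only on $y_n$ and its last column is the constant $(Z,0)$. Hence $\ell_Q$ is a $\overline\mu$-solution.

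\medskip

{\bf Step 2: comparison at one scale.} Fix $x$ and $r\leq\ve_1$, and write $B_r,Q,E,S$ for $B_r(x)$, $Q(x,r)$, $E(x,r)$, $S(x,r)$. A divergence-free $\phi\in H^1_0(B_r)$ has mean zero, and $\int_{\Sigma_j}\nu\cdot\phi=0$ for each $j$. So in \eqref{stokes} we may subtract a different constant from $h$ on each sheet. By \eqref{trace} and the Sobolev inequality $\|\phi\|_3\lesssim r^{1-n/6}\|\nabla\phi\|_2$,
\begin{equation}\label{source}
\Big|\int2\mu Du:D\phi\Big|\lesssim r^{n/2}S\,\|\nabla\phi\|_2.
\end{equation}
Therefore the $\mu$-solution $v\in u+H^1_0(B_r)$ satisfies $[\nabla(u-v)]_2(x,r)\lesssim S$, and hence $[u-v]_2(x,r)\lesssim rS$. Applying \eqref{meyers} to $v$ proves \eqref{cacc}.

Now let $w:=u-\ell_Q$. By \eqref{equiv}, $[\nabla w]_2(x,r)\approx E$. Since $\ell_Q$ is a $\overline\mu$-solution, \eqref{layer} and \eqref{source} give
\begin{equation*}
\Big|\int2\mu Dw:D\phi\Big|\lesssim r^{n/2}\big(S+r^{1/4}|Q|\big)\|\nabla\phi\|_2.
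\end{equation*}
Let $w_1\in w+H^1_0(B_r)$ be the $\mu$-solution, and let $w_2\in w_1+H^1_0(B_{r/2})$ be the $\overline\mu$-solution. Then
\begin{equation*}
[\nabla(w-w_1)]_2(x,r)\lesssim S+r^{1/4}|Q|,\qquad[\nabla w_1]_2(x,r)+[\nabla w_2]_2(x,r/2)\lesssim E.
\end{equation*}
By \eqref{meyers} and Poincar\'e's inequality, $[\nabla w_1]_{m_0}(x,r/2)\lesssim E$. So H\"older's inequality and \eqref{layer} give
\begin{equation*}
[\nabla(w_1-w_2)]_2(x,r/2)\lesssim[(\mu-\overline\mu)\nabla w_1]_2(x,r/2)\lesssim r^\beta E,\qquad\beta:=\frac14-\frac1{2m_0}>0.
\end{equation*}
We write $U[u]=Q+U[w_2]+U[w-w_2]$ and apply \eqref{laminate}, rescaled, to $w_2$. For every $\theta\in(0,1/4)$ we obtain
\begin{equation*}
E(x,\theta r)\leq C\theta^{1/2}E+C\theta^{-n/2}\big(r^\beta E+r^{1/4}|Q|+S\big),
\end{equation*}
with $C$ independent of $\theta$. We fix first $\theta$ and then $\ve_2$ so small that, for $r\leq\ve_2$,
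\begin{equation}\label{onestep}
E(x,\theta r)\leq\theta^{1/3}E(x,r)+C'\big(r^{1/4}|Q(x,r)|+S(x,r)\big).
\end{equation}

\medskip

{\bf Step 3: iteration.} Let the subscript $k$ denote evaluation at $(x,R_k)$. By \eqref{equiv}, $G_k\approx E_k+|Q_k|$, so iterating \eqref{onestep} gives \eqref{itE}. Summing \eqref{onestep} gives
\begin{equation*}
\sum_{k\leq l}E_k\lesssim E_0+\ve_2^{1/4}\max_{k\leq l}|Q_k|+\sum_{k<l}S_k.
\end{equation*}
Also $|Q_{k+1}-Q_k|\lesssim E_k$, so $\max_{k\leq l}|Q_k|\lesssim|Q_0|+\sum_{k\leq l}E_k$. After decreasing $\ve_2$, we can absorb the term containing $\ve_2^{1/4}$. It follows that $E_l+|Q_l|\lesssim G_0+\sum_{k<l}S_k$, which is \eqref{itG}. \qed

\subsection{Proof of Lemma \ref{lemmaB}}\label{subB} In this subsection $f=0$, $R_k=\theta^k\ve_2$, and $\delta:=1/5$. Fix one of the charts $\kappa$. For $u=\SS(0,h)$, $|\xi|\leq\ve_1/2$, and $r\leq\ve_2$, define
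\begin{equation*}
\omega(\xi,r):=\inf_{\Lambda\text{ affine}}\Big(r^{1-n}\int_{|\zeta-\xi|<r}|u(\kappa(\zeta))-\Lambda(\zeta)|^2\,d\zeta\Big)^{1/2}.
\end{equation*}
We claim that, with $x=\kappa(\xi)$,
\begin{equation}\label{osc}
\omega(\xi,r/8)\lesssim rE(x,r)+r^2G(x,r).
\end{equation}
Let $Q=Q(x,r)$. The trace and Poincar\'e inequalities show that $u-\ell_Q$ differs from a constant by $O(rE(x,r))$, in mean square over the part of the sheet through $x$ that lies in $B_{r/4}(x)$. On this part $|y_n|\lesssim r^2$, so $\ell_Q(y)=\ell_Q(y',0)+O(r^2|Q|)$. The function $\ell_Q(y',0)$ is linear in $y$, and $\kappa$ is affine up to an error $O(r^2)$. Since $|Q|\lesssim G(x,r)$, this proves \eqref{osc}.

\medskip

{\bf Step 1: an $L^2$ estimate.} We show that
\begin{equation}\label{L2}
\|\nabla_\Gamma\SS(0,h)\|_{L^2(\Gamma)}\lesssim\|h\|_{L^2(\Gamma)}.
\end{equation}
We do this by interpolating between a less regular and a more regular estimate. Fix $\chi\in C_0^\infty(\{|\xi|<\ve_1/4\})$, equal to $1$ for $|\xi|\leq\ve_1/8$, and a second chart $\widetilde\kappa$. For a function $\psi$ on $\R^{n-1}$, let $h=(\chi\psi)\circ\widetilde\kappa^{-1}$, extended by zero to $\Gamma$, and let
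\begin{equation*}
\mathcal{N}\psi:=\chi\cdot(\SS(0,h)\circ\kappa).
\end{equation*}
There are $O(1)$ pairs of charts, so \eqref{L2} follows if $\mathcal N$ is bounded from $L^2(\R^{n-1})$ to $H^1(\R^{n-1})$. By \eqref{trace} and \eqref{basic},
\begin{equation}\label{end1}
\|\mathcal{N}\psi\|_{H^{1/2}}\lesssim\|\psi\|_{H^{-1/2}}.
\end{equation}

Next suppose that $\|\psi\|_{H^\delta}\leq1$. In the definition of $S$ we take $c$ to be the average of $h$ over $\Sigma_j\cap\{|y'|\leq r\}$. Then $S(x,r)^2$ is bounded by $Cr^{2-2n}$ times the integral of $|h(z)-h(\widetilde z)|^2$ over pairs $z,\widetilde z\in\Gamma$ with $d_\Gamma(z,\widetilde z)\leq4r$ and $|z-x|\leq4r$. Integrating in $x$ and using \eqref{area}, we find
\begin{equation*}
\|S(\cdot,r)\|_{L^2(\Gamma)}^2\lesssim r^{1-n}\iint_{d_\Gamma(z,\widetilde z)\leq4r}|h(z)-h(\widetilde z)|^2\lesssim r^{2\delta}.
\end{equation*}
By \eqref{basic}, $G(x,\ve_2)\lesssim1$. So \eqref{itG} gives $\|G(\cdot,R_l)\|_{L^2(\Gamma)}\lesssim1$, and then \eqref{itE} gives $\|E(\cdot,R_l)\|_{L^2(\Gamma)}\lesssim R_l^\delta$. In view of \eqref{osc},
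\begin{equation*}
\|\omega(\cdot,r)\|_{L^2(|\xi|<\ve_1/2)}\lesssim r^{1+\delta}\qquad\text{ for }r\leq\ve_2/8.
\end{equation*}
We also have $\|u\|_{L^2(\Gamma)}\lesssim1$. These two bounds control the local norm of $u\circ\kappa$ in the Besov space $B^{1+\delta}_{2,\infty}$, by the characterization of this space through approximation by affine functions \cite[Section 3.5]{Tr}. Thus
\begin{equation}\label{end2}
\|\mathcal{N}\psi\|_{B^{1+\delta}_{2,\infty}}\lesssim\|\psi\|_{H^\delta}.
\end{equation}
For $\lambda=1/(1+2\delta)$, real interpolation \cite[Theorem 6.4.5]{BeLo} gives
\begin{equation*}
(H^{-1/2},H^\delta)_{\lambda,2}=L^2,\qquad(H^{1/2},B^{1+\delta}_{2,\infty})_{\lambda,2}=H^1.
\end{equation*}
So \eqref{end1} and \eqref{end2} imply \eqref{L2}.

\medskip

{\bf Step 2: bounded mean oscillation.} Suppose that $\|h\|_\infty\leq1$. Fix $|\xi|\leq\ve_1/4$ and $r\leq\ve_2/8$, and let $x=\kappa(\xi)$. We split $h=h_1+h_2$, where $h_1=h\mathbf{1}_{B_{10r}(x)}$. By \eqref{L2} and \eqref{area},
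\begin{equation}\label{near}
\|\nabla_\Gamma\SS(0,h_1)\|^2_{L^2(\Gamma)}\lesssim r^{n-1}.
\end{equation}

Let $G,E,S,\omega$ now refer to $\SS(0,h_2)$, and let $z=\kappa(\zeta)$ with $|\zeta-\xi|<2r$. Then $S(z,s)\lesssim1$ for all $s\leq\ve_2$, and $S(z,s)=0$ for $s\leq r$. By \eqref{itG}, $G(z,R_l)\lesssim\log(100/R_l)$. Then \eqref{itE} gives
\begin{equation*}
E(z,R_l)\lesssim R_l^\delta+(R_l/r)^{1/3}\lesssim(R_l/r)^\delta\qquad\text{ if }R_l\leq r,
\end{equation*}
and $E(z,R_l)\lesssim1$ for all $l$. By \eqref{osc}, $\omega(\zeta,s)\lesssim r^{-\delta}s^{1+\delta}$ for $|\zeta-\xi|<2r$ and $s\leq r$. Campanato's characterization of $C^{1,\delta}$ \cite{Ca} shows that the gradient of $\SS(0,h_2)\circ\kappa$ has $C^\delta$ seminorm $O(r^{-\delta})$ on $\{|\zeta-\xi|<r\}$. Its oscillation on this disc is therefore $O(1)$.

Together with \eqref{near}, this shows that the gradient of $\SS(0,h)\circ\kappa$ has mean oscillation $O(1)$ on every disc of radius at most $\ve_2/8$ centered in $\{|\xi|\leq\ve_1/4\}$. By \eqref{L2}, it is also bounded in $L^2$. The John--Nirenberg inequality then bounds it in $L^3(\{|\xi|<\ve_1/8\})$. Summing over the charts proves the lemma. \qed

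\section{Proof of the main theorem, II: completion of the proof}\label{Completion}

We return to the evolution problem. By \eqref{weak}, at each time $u$ differs by a constant from $\SS(f,h)$, where
\begin{equation}\label{fh}
f:=-\rho a-g(\rho-\overline\rho)e,\qquad h:=-\sigma H.
\end{equation}
By \eqref{geo}, $\|h\|_\infty\lesssim1$. In view of \eqref{LL}, our task is to bound the acceleration in $L^1_tL^n_x$. Let
\begin{equation*}
W(t):=1+\|u(t)\|_{H^1},\qquad K(t):=W(t)+\|a(t)\|_2,
\end{equation*}
so that $\|f\|_2\lesssim K$.

We will need some information about the pressure. In the sense of distributions, \eqref{weak} says that $\nabla p=\dv(2\mu Du)+h\nu\delta_\Gamma+f$, where $\delta_\Gamma$ is the surface measure. So $p=p_1+p_2$, with
\begin{equation*}
p_1:=\Delta^{-1}\dv\big[\dv(2\mu Du)+h\nu\delta_\Gamma\big],\qquad p_2:=\Delta^{-1}\dv f.
\end{equation*}
By \eqref{trace}, $h\nu\delta_\Gamma$ is bounded in $W^{-1,6}(\T^n)$. The Calder\'on--Zygmund theorem and \eqref{L6} give, for $m\in[2,6]$,
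\begin{equation}\label{press}
\|p_1\|_m\lesssim1+\|\nabla u\|_m,\qquad\|p_2\|_{H^1}\lesssim K,\qquad\|p\|_6+\|\nabla u\|_6\lesssim K.
\end{equation}

The following estimate is all that we need in two dimensions.

\begin{lemma}\label{first}
Under the assumptions of Theorem \ref{MainThm},
\begin{equation*}
\sup_{t\in[0,T]}W(t)+\int_0^T\|a(t)\|_2^2\,dt\lesssim1.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{first}]
We take $\phi=a$ in \eqref{weak}. By \eqref{comm} and \eqref{Jder},
\begin{equation}\label{id1}
\begin{split}
\frac{d}{dt}\Big(\int\mu|Du|^2&+\sigma\J_1[u]\Big)+\int\rho|a|^2\\
&=\int p\,\vartheta-\int2\mu Du:(\nabla u)^2+\sigma\J_2[u,u]-g\int(\rho-\overline\rho)e\cdot a.
\end{split}
\end{equation}
By \eqref{Jbound}, \eqref{trace}, and \eqref{energy2}, $|\J_1[u]|\lesssim1+\|\nabla u\|_2$. So, for a large constant $C_1$,
\begin{equation*}
Y_1:=C_1+\int\mu|Du|^2+\sigma\J_1[u]\approx W^2.
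\end{equation*}
Let $\epsilon>0$. The last term in \eqref{id1} is $O(K)$. By \eqref{Jbound} and \eqref{L3},
\begin{equation}\label{J2}
|\J_2[u,u]|\lesssim\|\nabla_\Gamma u\|^2_{L^3(\Gamma)},\qquad\|\nabla_\Gamma u\|^2_{L^3(\Gamma)}\leq\epsilon K^2+C_\epsilon W^2.
\end{equation}

It remains to estimate $\mathcal{I}:=|\int p\,\vartheta|+\int|\nabla u|^3$. Let $b$ be as in \eqref{serrin} if $n=3$, and let $b=6$ if $n=2$. Define $m\in[2,6)$ by $1/m+1/b=1/2$. Its conjugate exponent is the $m'$ of \eqref{GN}, and so
\begin{equation}\label{GN2}
\big\||\nabla u|^2\big\|_{m'}\lesssim(1+\|u\|_b)K.
\end{equation}
By \eqref{comm}, $\int p_2\vartheta=-\int\nabla p_2\cdot(u\cdot\nabla u)$. Using \eqref{press} and \eqref{GN2}, we obtain
\begin{equation*}
\begin{split}
\mathcal{I}&\lesssim\|\nabla p_2\|_2\|u\|_b\|\nabla u\|_m+\big(\|p_1\|_m+\|\nabla u\|_m\big)\big\||\nabla u|^2\big\|_{m'}\\
&\lesssim(1+\|\nabla u\|_m)(1+\|u\|_b)K.
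\end{split}
\end{equation*}

If $n=2$, then $m=3$, and \eqref{GN2} reads $\|\nabla u\|_3^2\lesssim(1+\|u\|_6)K$. The Gagliardo--Nirenberg inequality and \eqref{energy2} give $1+\|u\|_6\lesssim W^{2/3}$. Hence $\mathcal{I}\lesssim WK^{3/2}$, and
\begin{equation*}
\mathcal{I}\leq\epsilon K^2+C_\epsilon W^4.
\end{equation*}
If $n=3$, interpolation between $L^2$ and $L^6$ gives $1+\|\nabla u\|_m\lesssim W^{1-3/b}K^{3/b}$. By Young's inequality,
\begin{equation*}
\mathcal{I}\leq\epsilon K^2+C_\epsilon(1+\|u\|_b)^qW^2.
\end{equation*}

We choose $\epsilon$ small and recall that $K^2\leq2W^2+2\|a\|_2^2$. Then \eqref{id1} gives
\begin{equation*}
Y_1'+c\|a\|_2^2\lesssim\mathcal{B}\,Y_1,\qquad\mathcal{B}:=\begin{cases}W^2&\text{ if }n=2,\\(1+\|u\|_b)^q&\text{ if }n=3,\end{cases}
\end{equation*}
with $c\approx1$. By \eqref{energy2} or \eqref{serrin}, $\int_0^T\mathcal{B}\,dt\lesssim1$. The lemma follows from Gronwall's inequality and \eqref{data}.
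\end{proof}

In three dimensions we differentiate once more in time.

\begin{lemma}\label{second}
If $n=3$, then $\int_0^T\|a(t)\|_3\,dt\lesssim1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{second}]
By Lemma \ref{first}, $W\approx1$ and $\int_0^TK^2\,dt\lesssim1$. By \eqref{press} and interpolation, $\|\nabla u\|_3\lesssim K^{1/2}$. Therefore
\begin{equation}\label{quad}
\big\|(|p|+|\nabla u|)|\nabla u|\big\|_2\lesssim\big(\|p\|_6+\|\nabla u\|_6\big)\|\nabla u\|_3\lesssim K^{3/2}.
\end{equation}

We differentiate \eqref{weak} in time, with a test field that satisfies $D_t\phi=0$. The gravity term is constant in time, and \eqref{comm}, \eqref{Jder}, and \eqref{quad} give
\begin{equation*}
\int\rho D_ta\cdot\phi+\int2\mu Da:\nabla\phi-\int D_tp\,\dv\phi+\sigma\J_2[u,\phi]=O\big(K^{3/2}\|\nabla\phi\|_2\big).
\end{equation*}
At any given time $\phi$ can be prescribed freely, and we take $\phi=a$. Since $\dv a=\vartheta$, we can write the third term as $-\frac{d}{dt}\int p\,\vartheta+\int p\,D_t\vartheta$. Here
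\begin{equation*}
D_t\vartheta=2\tr(\nabla u\nabla a)-2\tr\big[(\nabla u)^3\big],
\end{equation*}
so \eqref{quad} gives $|\int p\,D_t\vartheta|\lesssim K^{3/2}\|\nabla a\|_2+K^3$. The fourth term equals $\frac\sigma2\frac{d}{dt}\J_2[u,u]-\frac\sigma2\J_3[u,u,u]$. By \eqref{Jbound} and \eqref{L3},
\begin{equation*}
|\J_3[u,u,u]|\lesssim\|\nabla_\Gamma u\|_{L^3(\Gamma)}^3\lesssim K^3.
\end{equation*}

Now let
\begin{equation*}
Y_2:=C_2+\frac12\int\rho|a|^2-\int p\,\vartheta+\frac\sigma2\J_2[u,u].
\end{equation*}
By \eqref{quad}, $|\int p\,\vartheta|\lesssim K^{3/2}$. Together with \eqref{J2}, this shows that $Y_2\approx K^2$ if the constant $C_2$ is large. The estimates above, with Korn's and Young's inequalities, give $Y_2'+c\|\nabla a\|_2^2\lesssim KY_2$. Hence
\begin{equation*}
(tY_2)'+ct\|\nabla a\|_2^2\lesssim K^2+K\cdot tY_2.
\end{equation*}
Gronwall's inequality yields $\int_0^Tt\|a\|_{H^1}^2\,dt\lesssim1$. Finally, $\|a\|_3\lesssim\|a\|_2^{1/2}\|a\|_{H^1}^{1/2}$, so
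\begin{equation*}
\int_0^T\|a\|_3\,dt\lesssim\Big(\int_0^T\|a\|_2^2\,dt\Big)^{1/4}\Big(\int_0^Tt\|a\|_{H^1}^2\,dt\Big)^{1/4}\Big(\int_0^Tt^{-1/2}\,dt\Big)^{1/2}\lesssim1.\qedhere
\end{equation*}
\end{proof}

We now have all the ingredients for the main theorem.

\begin{proof}[Proof of Theorem \ref{MainThm}]
By \eqref{LL}, \eqref{fh}, and Lemmas \ref{first} and \ref{second},
\begin{equation*}
\mathcal{M}:=\int_0^T\|u(t)\|_{LL}\,dt\lesssim\int_0^T\big(1+\|a(t)\|_n\big)\,dt\lesssim1.
\end{equation*}
This is the first bound in \eqref{concl}. The distance $d(t)$ between two fluid particles satisfies $|d'|\leq\|u\|_{LL}\,d\log(100/d)$ for almost every $t$. So $\log\log(100/d)$ varies by at most $\mathcal M$ on $[0,T]$. With $\alpha:=e^{-\mathcal{M}}$, we conclude that
\begin{equation}\label{holder}
d(t)\leq100\,d(s)^\alpha\qquad\text{ for all }s,t\in[0,T].
\end{equation}

Let $x,y\in\Gamma_t$, and let $x_0,y_0\in\Gamma_0$ be the initial positions of the particles at these points. Suppose that $|x-y|\leq d_\ast$, where $d_\ast\in(0,\ve_1)$ is defined by
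\begin{equation*}
100\,(200Ad_\ast^\alpha)^\alpha=\ve_1/2.
\end{equation*}
By \eqref{holder}, $|x_0-y_0|\leq100d_\ast^\alpha$. Since $F(0)\geq1/A$ and $100Ad_\ast^\alpha<1$, the points $x_0$ and $y_0$ are joined by a path in $\Gamma_0$ of length at most $200Ad_\ast^\alpha$. The flow carries it to a path in $\Gamma_t$ from $x$ to $y$. By \eqref{holder} again, this path lies in $B_{\ve_1}(x)$. The graphs of Lemma \ref{sheets} are compact and disjoint, so $x$ and $y$ lie on the same graph, and $d_{\Gamma_t}(x,y)\leq2|x-y|$. For all other pairs the quotient in \eqref{chord} is at least $d_\ast$. Therefore
\begin{equation*}
F(t)\geq\min\{1/2,d_\ast\}\geq\exp\big(-Ce^{2\mathcal{M}}\big),
\end{equation*}
where $C$ depends only on $A$. This proves the second bound in \eqref{concl}.

For Stokes flow, $f=-g(\rho-\overline\rho)e$ is bounded, and \eqref{LL} gives $\mathcal{M}\leq CT$ directly, with $C$ independent of $T$. The same argument then proves Remark \ref{remarks} (iii).
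\end{proof}

\end{document}
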